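\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\bf On the nonexistence of an inertial manifold for a planar shear flow with a smooth friction condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the two-dimensional Navier--Stokes flow between two walls which move with constant opposite velocities and act on the fluid by friction. For smooth friction laws this autonomous problem has an exponential attractor. We prove that it need not have an inertial manifold of class $C^1$. For every viscosity and every nonzero wall speed we find a periodic channel, an arbitrarily small steady analytic force, and a local $C^\infty$ friction law for which no finite-dimensional invariant $C^1$ manifold contains the global attractor. The friction potential can be taken uniformly close to that of Tresca. The obstruction is an infinite chain of collisions of real Orr--Sommerfeld eigenvalues along an arc of steady flows.
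\end{abstract}

\noindent{\it Mathematics Subject Classification:} 76D05, 35B42, 37L25, 76E05

\section{Introduction}

In \cite{Luk}, {\L}ukaszewicz constructed an exponential attractor for a planar shear flow with Tresca's friction condition. His motivation was the expectation that the large time behaviour of such a flow ``can be described by a finite number of parameters''.

An attractor of finite fractal dimension does not by itself provide such a description by a differentiable system of ordinary differential equations. The object which does is an inertial manifold \cite{FST}, that is, a finite-dimensional invariant manifold attracting all solutions exponentially. Whether two-dimensional Navier--Stokes flows have inertial manifolds is regarded as the main open question of that theory \cite{Zelik,KZ2}.

Our aim is to show that for planar flows driven by wall friction the answer is in general negative in the class $C^1$, even when all the data are smooth and independent of time.

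We use the following setting. After scaling, the viscosity and the half-width of the channel are equal to one. Let $\Omega=(\R/L\Z)\times(-1,1)$, with coordinates $(x,y)$ and walls $\Gamma_\pm=\{y=\pm1\}$. The velocity $u=(u_1,u_2)$ and the periodic pressure $P$ satisfy
\begin{equation}\label{ns}
u_t-\Delta u+(u\cdot\nabla)u+\nabla P=f,\qquad \operatorname{div}u=0\quad\mbox{in }\Omega,\qquad u_2=0\quad\mbox{on }\Gamma_\pm .
\end{equation}
The wall $\Gamma_\pm$ moves with velocity $\pm U_0e_1$, where $U_0>0$. The tangential stress is a function of the slip velocity at the same point:
\begin{equation}\label{fr}
\mp\partial_yu_1=g_\pm(x,u_1\mp U_0)\quad\mbox{on }\Gamma_\pm .
\end{equation}
Tresca's law with threshold $g_*>0$ corresponds to $g_\pm(x,r)=g_*\sgn r$, with potential $g_*|r|$. By a {\it smooth friction law} we mean a pair of $C^\infty$ functions $g_\pm$ such that $rg_\pm(x,r)>0$ for $r\ne0$ and $g_\pm(x,r)=g_*\sgn r$ for large $|r|$. Monotonicity is not required, so the friction may weaken with the slip speed.

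Our main result, Theorem \ref{main}, gives a smooth friction law and a small steady force for which the global attractor of (\ref{ns})--(\ref{fr}) lies in no finite-dimensional locally invariant $C^1$ manifold. The manifold is not assumed to be normally hyperbolic, or attracting, or a graph over the low modes.

Let us recall the earlier work. Attractors of shear flows with nonmonotone boundary conditions were constructed in \cite{KL}. Finite dimensionality for nonsmooth problems is treated in \cite{Luk} and, for reaction-diffusion equations, in \cite{PPZ}. The constructions of inertial forms for the Navier--Stokes equations in \cite{Kwak,TW} contain an error, which is analysed in \cite{KZ1}. An inertial manifold on the torus was announced in \cite{LS}, but the question is still listed as open in the recent paper \cite{VN}, which deals with periodically forced flows on spheres. Inertial manifolds are known for modified equations, for instance with hyperviscosity \cite{Guo}.

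Counterexamples are known for damped wave equations \cite{MS}, for abstract parabolic equations \cite{Rom,EKZ}, and for one-dimensional reaction-diffusion-advection systems \cite{KZ2}. Normally hyperbolic inertial manifolds may fail to exist for reaction-diffusion equations in dimension four \cite{MSS}. In these examples the nonlinearity of the equation is chosen for the purpose. In our problem the equations inside the domain are fixed, and only the boundary law and the force are at our disposal. We know of no earlier autonomous problem for the planar Navier--Stokes equations without a $C^1$ inertial manifold.

From Romanov \cite{Rom}, see also \cite{EKZ}, we take the following observation. The tangent space of an invariant manifold at an equilibrium contains all unstable directions, and it cannot separate two complex conjugate eigenvalues. The examples in those papers use two equilibria without stable real eigenvalues. A shear flow always has infinitely many such eigenvalues, so we use a whole arc of steady flows instead, with a varying shear rate.

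Along this arc the convective term moves certain high real eigenvalues over distances much larger than their spacing. Eigenvalues with different streamwise wavenumbers therefore cross. We select an infinite chain of crossings which starts from an unstable mode and goes back and forth along the arc. A very small change of the friction law near each crossing makes two of the colliding eigenvalues nonreal for a short while, as in the ``bubbles of instability'' of Hamiltonian mechanics \cite{MacKay}. A tangent bundle containing one member of the chain must then contain the next one, and hence it cannot have finite rank.

The paper is arranged as follows. Section \ref{s2} contains the variational formulation, and Section \ref{s3} reduces the problem to a linear one. In Section \ref{s4} we study the spectrum of shear flows, and in Section \ref{s5} we construct the chain. The main theorem is proved in Section \ref{s6}. In Section \ref{s7} we add that for a merely continuous friction law even the finite dimensionality can be lost, and we list open problems.

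\section{Variational formulation of the problem}\label{s2}

Let $V$ be the space of divergence free fields $w\in H^1(\Omega)^2$ with $w_2=0$ on $\Gamma=\Gamma_+\cup\Gamma_-$, and let $H$ be its closure in $L^2(\Omega)^2$. We write $|\cdot|$ and $\|\cdot\|$ for the norms of $H$ and $V$, and $b(u,v,w)=((u\cdot\nabla)v,w)$. The force $f$ is smooth and has zero mean, and $g_\pm$ is a smooth friction law.

\begin{problem}\label{pr}
Given $u(0)\in H$, find $u\in C([0,\infty);H)\cap L^2_{loc}([0,\infty);V)$ with $u_t\in L^2_{loc}([0,\infty);V')$ such that, for all $w\in V$ and almost all $t$,
$$
\langle u_t,w\rangle+(\nabla u,\nabla w)+b(u,u,w)+\sum_\pm\int_{\Gamma_\pm}g_\pm(x,u_1\mp U_0)w_1\,dx=(f,w).
$$
\end{problem}

\begin{proposition}\label{wp}
Problem \ref{pr} generates a semigroup $S(t)$ in $H$, which has a global attractor $\cA$ of finite fractal dimension and an exponential attractor.
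\end{proposition}

\begin{proof}
This is standard, and we only indicate how the estimates differ from those in \cite{Luk}. We have $g_\pm(x,u_1\mp U_0)u_1\ge g_*|u_1|-C$ on the walls, $(f,u)\le C|\nabla u|$, and $|u|\le C(|\nabla u|+\|u_1\|_{L^1(\Gamma)})$. Hence
\begin{equation}\label{diss}
\frac d{dt}|u|^2+|\nabla u|^2+c|u|\le C,
\end{equation}
which gives an absorbing ball. The derivatives $\partial_rg_\pm$ are bounded, and
\begin{equation}\label{lady}
\|w\|^2_{L^4(\Omega)}+\|w\|^2_{L^2(\Gamma)}\le C|w|\,\|w\| .
\end{equation}
Therefore the difference $w$ of two solutions, as well as $w=u_t$, satisfies
\begin{equation}\label{diff}
\frac d{dt}|w|^2+\|w\|^2\le C(1+\|u\|^2)|w|^2 .
\end{equation}
This replaces the monotonicity of the boundary term. The method of $l$-trajectories \cite{MP} then applies as in \cite[Sections 3, 5, 6]{Luk}.
\end{proof}

Let $\bar u$ be a smooth steady solution, and put $a_\pm(x)=\partial_rg_\pm(x,\bar u_1(x,\pm1)\mp U_0)$. The linearized operator $\cL$ is defined by
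\begin{equation}\label{lin}
-\langle\cL w,\phi\rangle=(\nabla w,\nabla\phi)+b(\bar u,w,\phi)+b(w,\bar u,\phi)+\sum_\pm\int_{\Gamma_\pm}a_\pm w_1\phi_1\,dx .
\end{equation}
It has compact resolvent and generates an analytic semigroup. The form domain is always $V$, so the Riesz projections of $\cL$ depend smoothly on $\bar u$ and $a_\pm$ in the operator norm \cite[Chapter VII]{Kato}.

\begin{proposition}\label{linprop}
The map $S(t):H\to H$ is differentiable at $\bar u$, with derivative $e^{t\cL}$. The attractor contains a disc through $\bar u$ which is tangent to the spectral subspace of $\cL$ corresponding to $\re\lambda>0$.
\end{proposition}

\begin{proof}
Let $w(t)=S(t)(\bar u+w_0)-\bar u$ with $|w_0|\le1$. By (\ref{diff}), $w=O(|w_0|)$ in $L^\infty(0,T;H)\cap L^2(0,T;V)$. The Taylor remainder of $g_\pm$ is at most $C|w_1|^{3/2}$ pointwise, so its norm in $L^{4/3}(\Gamma)$ is at most $C\|w\|_{L^2(\Gamma)}^{3/2}$. By (\ref{lady}), $w_t-\cL w=O(|w_0|^{3/2})$ in $L^2(0,T;V')$. This gives the first assertion.

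Let $V_r$ be the Hilbert scale of the free-slip Stokes operator, with $V_0=H$ and $V_1=V$. The convective and the boundary terms define a smooth map from $V_{5/4}\subset C(\overline\Omega)^2$ to $V_{-5/8}$. Since $5/4+5/8<2$, the problem is a semilinear parabolic equation in $V_{5/4}$. The unstable manifold theorem \cite[Section 9.1]{Lun}, for which imaginary eigenvalues are allowed, gives a disc tangent to the stated subspace whose points have backward orbits converging to $\bar u$. These points lie on bounded complete trajectories, and so they belong to $\cA$.
\end{proof}

We shall prescribe the steady flows first and read off the friction law from them. Let $u^s$, with $s$ in a compact interval $I$, be a smooth family of smooth steady solutions of (\ref{ns}). Put $h_\pm(x,s)=u_1^s(x,\pm1)$. Assume that $u^s$ does not depend on $x$ for $s$ near the ends of $I$, and that
\begin{equation}\label{arc}
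\pm\partial_sh_\pm>0,\qquad |h_\pm|<U_0,\qquad \partial_yu_1^s>0\quad\mbox{on }\Gamma .
\end{equation}
Then the formula
\begin{equation}\label{law}
g_\pm\bigl(x,h_\pm(x,s)\mp U_0\bigr)=\mp\partial_yu_1^s(x,\pm1)
\end{equation}
defines $g_\pm$ on a closed strip of the $(x,r)$ cylinder as a smooth function with the sign of $r$. It extends to a smooth friction law for which every $u^s$ is an equilibrium. The linearization $\cL(s)$ at $u^s$ is determined by the family, because
\begin{equation}\label{robin}
a_\pm=\mp\frac{\partial_y\partial_su_1^s}{\partial_su_1^s}\quad\mbox{on }\Gamma_\pm .
\end{equation}
Our basic example is the family of shear flows
\begin{equation}\label{shear}
u^s=\bigl(m(s)+sy+W(y)\bigr)e_1,\qquad f=-W''(y)e_1,\qquad a_\pm=-\frac1{1\pm m'(s)},
\end{equation}
where $W$ is odd and $|m'|<1$.

\section{Preliminaries from the theory of dynamical systems}\label{s3}

\begin{definition}
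A finite-dimensional embedded $C^1$ submanifold $\cM\supset\cA$ of $H$ is locally invariant if, for all $u\in\cA$ and $t>0$, the map $S(t)$ sends some neighbourhood of $u$ in $\cM$ into $\cM$.
\end{definition}

Every $C^1$ inertial manifold is of this kind. This remains true if the equation is first modified outside a neighbourhood of $\cA$, as is customary.

\begin{definition}
An invariant bundle over $I$ is a continuous family $E(s)$, $s\in I$, of real subspaces of $H$ of a fixed finite dimension, such that $E(s)$ lies in the domain of $\cL(s)$ and $\cL(s)E(s)\subset E(s)$.
\end{definition}

\begin{lemma}\label{tangent}
If $\cM\supset\cA$ is locally invariant, then $E(s)=T_{u^s}\cM$ is an invariant bundle, and $E(s)$ contains the unstable subspace of $\cL(s)$.
\end{lemma}

\begin{proof}
The family is continuous because $\cM$ is of class $C^1$. By Proposition \ref{linprop}, $E(s)$ contains the unstable subspace and is invariant under $e^{t\cL(s)}$. Being finite-dimensional, it lies in the domain of the generator and is invariant under it.
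\end{proof}

We shall often use the following {\it counting principle}. If $\Pi(s)$ is a norm continuous family of projections with $\Pi(s)E(s)\subset E(s)$, then $\dim\Pi(s)E(s)$ is locally constant, since it is the trace of $\Pi(s)|_{E(s)}$. In particular, as long as a group of eigenvalues stays apart from the rest of the spectrum, the number of eigenvalues of $\cL(s)|_{E(s)}$ in this group does not change.

\section{The spectrum of shear flows}\label{s4}

Let $\bar u=U(y)e_1$, let $a_\pm$ be constants, and put $\kappa=2\pi/L$. The complexification of $\cL$ splits into {\it sectors} $j\in\Z$, formed by the fields proportional to $e^{ikx}$, $k=j\kappa$. The sectors $j$ and $-j$ are complex conjugate. In sector $0$ we have a Sturm--Liouville problem which depends neither on $U$ nor on $\kappa$. For $j\neq0$ we write $w=(\psi',-ik\psi)e^{ikx}$ and $\Delta_k=\partial_y^2-k^2$, and obtain the Orr--Sommerfeld problem
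\begin{equation}\label{os}
\begin{gathered}
\Delta_k^2\psi-\lambda\Delta_k\psi=ikT_U\psi,\qquad T_U\psi=U\Delta_k\psi-U''\psi,\\
\psi(\pm1)=0,\qquad \mp\psi''(\pm1)=a_\pm\psi'(\pm1).
\end{gathered}
\end{equation}
Its eigenvalues are the zeros of a characteristic determinant which is holomorphic in $(\lambda,k,U,a_\pm)$. Adding a constant $c$ to $U$ shifts them by $-ikc$. The word ``simple'' will mean algebraically simple within the sector.

{\it Unless stated otherwise, $a_\pm=-1$ and $U$ is odd.} This is the case $m=0$ of (\ref{shear}). The reflection $y\mapsto-y$ then shows that $U$ and $-U$ have the same eigenvalues. Consequently, for real $k$ and $U$, the spectrum of each sector is symmetric about the real axis.

\begin{lemma}\label{stokes}
Let $U=0$ and $k>0$. For all real $a_\pm$ the eigenvalues are real and simple, and $\partial\lambda/\partial a_+\ne0$. For $a_\pm=-1$ they have the form $\lambda=-k^2-p^2$ with $p>0$, and
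\begin{equation}\label{expo}
\psi(y)=\sum_{\xi\in\{\pm k,\pm ip\}}\alpha_\xi e^{\xi y},\qquad\mbox{with all }\alpha_\xi\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
The problem is self-adjoint. Suppose that $\psi'(1)=0$. Then $\psi$ vanishes to the third order at $y=1$. Hence $\psi(1-t)$ is a multiple of $k^{-1}\sinh kt-p^{-1}\sin pt$, where $p^2=-\lambda-k^2$ is real, or of $kt\cosh kt-\sinh kt$ if $\lambda=0$. These functions do not vanish at $t=2$, so $\psi=0$. Thus $\psi'(1)\ne0$ for every eigenfunction. It follows that the eigenvalues are simple, and that $\partial\lambda/\partial a_+$, which is a negative multiple of $|\psi'(1)|^2$, is not zero.

Let $a_\pm=-1$. We have $\psi'(1)-\psi'(-1)=\int\psi''$ and $\psi'(1)+\psi'(-1)=\int y\psi''$. By Bessel's inequality, $|\psi'(1)|^2+|\psi'(-1)|^2\le\int|\psi''|^2$. Therefore
\begin{equation}\label{coerc}
|\nabla w|^2-\int_\Gamma|w_1|^2dx>k^2|w|^2
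\end{equation}
for every nonzero $w\in V$ in the sector, and so $p^2>0$. A simple eigenfunction is even or odd, so $\alpha_{-\xi}=\pm\alpha_\xi$. If $\alpha_{ip}=0$, the conditions $\psi(\pm1)=0$ give $\psi=0$. If $\alpha_k=0$, then $\psi'(1)=\psi''(1)=-p^2\psi(1)=0$. Both are impossible.
\end{proof}

Each of these eigenvalues continues holomorphically to small odd $U$, as an even function:
$$
\lambda(U)=-k^2-p^2+Q_{k,p}(U)+O(\|U\|_{C^2}^4).
$$
Here $Q_{k,p}$ is a continuous quadratic form on odd $C^2$ functions. The next lemma will exclude accidental coincidences of eigenvalues.

\begin{lemma}\label{indep}
The forms $Q_{k,p}$ corresponding to distinct pairs $(k,p)$ are linearly independent.
\end{lemma}

\begin{proof}
Take $\psi$ real with $\int\psi\Delta_k\psi=-1$. The first correction $\psi_1$ solves $(\partial_y^2-k^2)(\partial_y^2+p^2)\psi_1=ikT_U\psi$ with the boundary conditions in (\ref{os}). We choose the unique solution whose parity is opposite to that of $\psi$. The solvability condition at the second order gives
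$$
Q_{k,p}(U)=2ik\int_0^1\psi\,T_U\psi_1\,dy .
$$
Let the restriction of $U$ to $(0,1)$ belong to $C_0^\infty(0,1)$. On $(0,1)$ we have
$$
\psi_1(y)=\frac{ik}{k^2+p^2}\int_0^y\sum_{\zeta\in\{\pm k,\pm ip\}}c_\zeta e^{\zeta(y-y')}\,T_U\psi(y')\,dy'+\psi_h(y),
$$
where $\sum c_\zeta e^{\zeta t}=k^{-1}\sinh kt-p^{-1}\sin pt$. The function $\psi_h$ solves the homogeneous equation, and its coefficients are integrals of $U$ against entire functions.

We polarize $Q_{k,p}$, evaluate it on functions with disjoint supports, and integrate by parts. The resulting kernel is symmetric. For $y>y'$ it equals $\gamma K(y,y')+R(y,y')$, where $\gamma\ne0$ is a constant, $R$ is entire and symmetric, and
$$
K(y,y')=\sum_{\zeta,\xi,\xi'}c_\zeta\alpha_\xi\alpha_{\xi'}(k^2+2\xi\zeta+\xi^2)(k^2-2\xi'\zeta+\zeta^2)\,e^{(\xi+\zeta)y+(\xi'-\zeta)y'} .
$$
If $\sum t_nQ_{k_n,p_n}=0$, then the entire function $\sum t_n(\gamma_nK_n+R_n)$ vanishes. Taking its antisymmetric part, we get
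$$
\sum t_n\gamma_n\bigl(K_n(y,y')-K_n(y',y)\bigr)\equiv0 .
$$
The exponential $e^{2ky+(ip-k)y'}$ occurs only in the summand with $(k_n,p_n)=(k,p)$. In $K(y,y')$ it comes from $\zeta=\xi=k$, $\xi'=ip$. In $K(y',y)$ it comes from $\zeta=-k$, $\xi'=k$, $\xi=ip$. Since $c_{\pm k}=\pm1/(2k)$, its coefficient in the difference is
$$
2k\,\alpha_k\alpha_{ip}\,(3k^2-p^2-4ikp),
$$
which is not zero by (\ref{expo}). Hence all $t_n$ vanish.
\end{proof}

We now turn to high eigenvalues. Fix $\kappa_0>0$ and a complex disc $D$ centred at $\kappa_0$, of radius at most $\kappa_0/10$. Let $\cU$ be the separable Banach space of odd power series $U=\sum c_ny^n$ with $\|U\|_\cU=\sum2^n|c_n|<\infty$. We put $\langle U^2\rangle=\frac12\int_{-1}^1U^2dy$. A {\it high branch} is a pair of positive integers $\beta=(j,l)$ such that
$$
j\ge j_*,\qquad \tfrac12(j\kappa_0)^{3/5}\le p_\beta\le4(j\kappa_0)^{3/5},\qquad\mbox{where } p_\beta=\pi l/2 .
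$$
The number $j_*$ is large and fixed. The following lemma is proved by the classical WKB method on a complex path, cf.\ \cite{Shk}. We give the proof because uniformity in $k$ is needed.

\begin{lemma}\label{wkb}
Let $\beta=(j,l)$ be a high branch, $\kappa\in D$, $\|U\|_\cU<4$ and $|a_\pm|<2$. Then sector $j$ has a simple eigenvalue $\lambda_\beta$, holomorphic in $(\kappa,U,a_\pm)$, such that
\begin{equation}\label{asym}
\lambda_\beta=-k^2-p_\beta^2+\frac{k^2\langle U^2\rangle}{4p_\beta^2}+O(j^{2/5}),\qquad k=j\kappa,
\end{equation}
uniformly in all the parameters. It is real if $\kappa$ and $U$ are real and $a_\pm=-1$.
\end{lemma}

\begin{proof}
Write $p=p_\beta$, $\mu=-\lambda-k^2$ and $\omega=\Delta_k\psi$. The equation becomes
$$
\omega''+(\mu-ikU)\omega=-ikU''\psi .
$$
Let $|\sqrt\mu-p|<p/5$. Then $kU/\mu=O(j^{-1/5})$ for $|y|<2$. Since $U$ is odd,
\begin{equation}\label{theta}
\Theta:=\frac12\int_{-1}^1\sqrt{\mu-ikU}\,dy=\sqrt\mu\Bigl(1+\frac{k^2\langle U^2\rangle}{8\mu^2}+O\bigl(j^4p^{-8}\bigr)\Bigr).
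\end{equation}
Thus $\Theta=\sqrt\mu+O(j^{1/5})$, and we may use $\Theta$ as the spectral parameter on the disc $|\Theta-p|\le\pi/4$. The function
$$
z(y)=-1+\Theta^{-1}\int_{-1}^y\sqrt{\mu-ikU}\,dy'=y+O(j^{-1/5})
$$
is holomorphic for $|y|<2$ and fixes $\pm1$. The preimage of $[-1,1]$ is therefore a path from $-1$ to $1$ which is $C^1$ close to the real segment. The coefficients of (\ref{os}) are holomorphic, so we may solve the problem along this path.

On the path, $\re(k\,dy/dz)\ge c|k|$. The Dirichlet Green function of $\Delta_k$ is
$$
-\frac{\sinh k(1+y_<)\,\sinh k(1-y_>)}{k\sinh2k},
$$
where the points are ordered along the path. It is bounded by $C|k|^{-1}e^{-c|k||z-z'|}$, and its first derivative by $Ce^{-c|k||z-z'|}$. So the conditions $\psi(\pm1)=0$ determine $\psi$ from $\omega$, and
\begin{equation}\label{green}
\max|\psi|\le C|k|^{-2}\max|\omega|,\qquad|\psi'(\pm1)|\le C|k|^{-1}\max|\omega| .
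\end{equation}
The substitution $\omega=(dz/dy)^{-1/2}F(z)$ now gives
$$
F''+\Theta^2F=BF,\qquad F(\pm1)=\ell_\pm F .
$$
The operator $B$ and the functionals $\ell_\pm$ act on $C[-1,1]$ and are holomorphic in all parameters. By (\ref{green}), $\|B\|=O(1)$ and $\|\ell_\pm\|=O(1/j)$. The solutions which satisfy the condition at $z=-1$ are the multiples of the unique solution of
$$
F(z)=\sin\Theta(z+1)+(\ell_-F)\cos\Theta(z+1)+\frac1\Theta\int_{-1}^z\sin\Theta(z-z')\,BF(z')\,dz' .
$$
For this solution, $F(1)-\ell_+F=\sin2\Theta+O(1/p)$. By Rouch\'e's theorem this function has exactly one zero in the disc. The zero is simple and equals $p+O(1/p)$, so (\ref{theta}) yields (\ref{asym}).

Let $\psi_\lambda$ be the solution of the equation in (\ref{os}) corresponding to $F$. It satisfies three of the four boundary conditions for every $\lambda$. A generalized eigenfunction would differ from $\partial_\lambda\psi_\lambda$ by a multiple of $\psi_\lambda$, and then the zero would be multiple. Hence the eigenvalue is simple. For real data, uniqueness and the symmetry of the spectrum show that it is real.
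\end{proof}

Consecutive high branches in one sector are at a distance of order $j^{3/5}$, whereas the third term in (\ref{asym}) is of order $j^{4/5}$. This is the source of the crossings. We need one more kind of eigenvalue, the {\it top branch} $\beta=(j,1)$, for which $p_\beta=\pi/2$.

\begin{lemma}\label{top}
For large $j$, for $\kappa\in D$, and for $U$ in a ball of $\cU$ about $0$ whose radius depends on $j$, sector $j$ has a simple holomorphic eigenvalue $\lambda_{(j,1)}=-k^2+O(1)$. For real $\kappa$ it is the largest eigenvalue of the sector at $U=0$, it is real for real $U$, and $\partial_s^2\lambda_{(j,1)}(\kappa,sy)<0$ at $s=0$.
\end{lemma}

\begin{proof}
For $U=sy$ and $t=ks$ we have $\omega''+(\mu-ity)\omega=0$ and $\omega(\pm1)=\pm\psi'(\pm1)$. By (\ref{green}) on the real segment, the $2\times2$ determinant of this problem converges, as $j\to\infty$, to that of the Dirichlet problem. The convergence is uniform for bounded $(\mu,t)$ and $\kappa\in\overline D$. The lowest Dirichlet eigenvalue is $\pi^2/4+ct^2+O(t^4)$. Here $c>0$ by the second order perturbation formula, since the potential is imaginary. The assertions now follow from Hurwitz's theorem, from the inequality $\mu>0$ in Lemma \ref{stokes}, and from the implicit function theorem.
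\end{proof}

\section{Existence of an infinite chain of crossings}\label{s5}

Let $D'$ be the real interval centred at $\kappa_0$ whose length is half the diameter of $D$. We call a pair of branches $\beta=(j,l)$, $\beta'=(j',l')$ {\it regular} if $j\ne j'$, $\frac12<j/j'<2$, and, for each $U$ in the ball where both are defined, $\lambda_\beta-\lambda_{\beta'}$ has exactly one zero $\kappa(U)$ in $D$, counted with multiplicity. The function $\kappa(U)$ is then holomorphic, even, and real for real $U$.

For $j\asymp j'$ we have
$$
\lambda_\beta-\lambda_{\beta'}=-\kappa^2(j^2-j'^2)-(p_\beta^2-p_{\beta'}^2)+O(j^{4/5}).
$$
By Rouch\'e's theorem, a pair with large $j$ and $j'/j$ close to $1$ is regular if
\begin{equation}\label{reg}
|p_\beta^2-p_{\beta'}^2|\asymp j^{6/5}\quad\mbox{and}\quad\kappa^2(j^2-j'^2)+p_\beta^2-p_{\beta'}^2=O(j)\ \mbox{ for some }\kappa\in D' .
\end{equation}

For real $\kappa$ and $W$ we write $\lambda_\beta(s)=\lambda_\beta(\kappa,sy+W)$. A {\it crossing} of $\beta$ and $\beta'$ is a simple zero $s\in(0,1)$ of $\lambda_\beta(s)-\lambda_{\beta'}(s)$. It is {\it clean} if, at this value of $s$:
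\begin{itemize}
\item[(C1)] $\lambda_\beta$ is not an eigenvalue in any sector other than $\pm j,\pm j'$;
\item[(C2)] for every high branch $\gamma=(j'',l'')$ other than $\beta$ and $\beta'$, the number $\lambda_\gamma$ is not an eigenvalue in any sector other than $\pm j''$;
\item[(C3)] $\partial\lambda_\beta/\partial a_+\ne0$ and $\partial\lambda_{\beta'}/\partial a_+\ne0$.
\end{itemize}

\begin{lemma}\label{clean}
For a residual set of real $(\kappa,W)$ with $\kappa\in D'$ and $\|W\|_\cU<1$, every crossing of every regular pair is clean.
\end{lemma}

\begin{proof}
Fix a regular pair. At a crossing we have $\kappa=\kappa(U)$ with $U=sy+W$. A failure of (C1)--(C3) means that one of countably many holomorphic functions $G(U)$ vanishes. For (C3), $G$ is the derivative in question at $(\kappa(U),U)$, and $G(0)\ne0$ by Lemma \ref{stokes}. For (C1) and (C2), $G$ is the characteristic determinant of a forbidden sector $n\ge0$, evaluated at $\kappa(U)$, $U$ and $\lambda_\gamma(\kappa(U),U)$. In the case (C1) we put $\gamma=\beta$.

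Suppose that such a function $G$ vanishes identically. The eigenvalues at $U=0$ are simple, so sector $n$ has a holomorphic eigenvalue $\tilde\lambda$ which equals $\lambda_\gamma$ at $(\kappa(U),U)$ for all small $U$. We expand this identity and the identity $\lambda_\beta=\lambda_{\beta'}$ to the second order in $U$, and eliminate the quadratic part of $\kappa(U)$. The result is
$$
Q_\gamma-\tilde Q=c\,(Q_\beta-Q_{\beta'})
$$
for some constant $c$. Here the forms are taken at $\kappa(0)$, and $\tilde Q=0$ if $n=0$. By density the relation holds for all odd $C^2$ functions, and we can apply Lemma \ref{indep}. In the case (C2), the form $Q_\gamma$ occurs only once, which is impossible. In the case (C1), we obtain both $c=1$ and $c=0$.

So no $G$ vanishes identically, and the real pairs $(s,W)$ with $G(sy+W)=0$ form a nowhere dense set. Near a crossing, the map $(s,W)\mapsto(\kappa(sy+W),W)$ is a diffeomorphism. By separability, the exceptional pairs $(\kappa,W)$ form a countable union of nowhere dense sets.
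\end{proof}

Fix $0<\sigma<\min(1,\kappa_0^2/4)$, and put $s_-=\sigma/2$ and $s_+=3\sigma/4$.

\begin{proposition}\label{chain}
There exist $\kappa\in D'$, an arbitrarily small real $W\in\cU$, a top branch $\beta_0$, distinct high branches $\beta_1,\beta_2,\dots$, and distinct points $s_1,s_2,\dots$ of $(0,\sigma)$ with the following properties.
\begin{itemize}
\item[(i)] The pair $(\beta_{n-1},\beta_n)$ is regular and has a clean crossing at $s_n$.
\item[(ii)] We have $s_1<\sigma/4<s_{2n+1}<s_-<s_+<s_{2n}$ for $n\ge1$. Moreover, $s_{2n+1}\to s_-$, $s_{2n}\to s_+$, and $\lambda_{\beta_n}(s_-)\to-\infty$.
\item[(iii)] There are $s_0\in(0,s_1)$ and a smooth function $m$ on $I=[s_0,\sigma]$, with $|m|\le s_1$ and $m=0$ near $[s_1,\sigma]$, such that the following holds for the family (\ref{shear}). We have $|m'|<1$ and $\partial_yu_1^s>0$. The eigenvalue $\lambda_{\beta_0}(s_1)$ continues over $[s_0,s_1]$ as a simple eigenvalue, and its real part is positive at $s_0$.
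\end{itemize}
\end{proposition}

\begin{proof}
{\it The first link.} Take $\beta_1=(j_1,l_1)$ with $j_1$ large and $p_{\beta_1}=2(j_1\kappa_0)^{3/5}+O(1)$. Let $j_0$ be the integer nearest to $(j_1^2+p_{\beta_1}^2/\kappa_0^2)^{1/2}$, and let $\beta_0=(j_0,1)$. By (\ref{reg}) this pair is regular, and $\kappa_*=\kappa(0)$ tends to $\kappa_0$ as $j_1\to\infty$.

Consider sector $j_0$ with $\kappa=\kappa_*$, $U=0$ and $a_\pm=-1/(1\pm\theta)$, where $0\le\theta<1$. Its largest eigenvalue is simple by Lemma \ref{stokes}. Since $a_-\to-\infty$ as $\theta\to1$, this eigenvalue is positive for some $\theta=\theta_1<1$. By compactness, it continues as a simple eigenvalue to all $\theta$ near $[0,\theta_1]$, all $\kappa$ near $\kappa_*$, and all $U$ small in $C^2$, odd or not. Its real part remains positive for $\theta$ near $\theta_1$.

For $W=0$, the function $\lambda_{\beta_0}(s)-\lambda_{\beta_1}(s)$ is even. Its second derivative at $0$ is negative, by Lemma \ref{top} and by Cauchy's estimate applied to (\ref{asym}). Hence every small $\hat s>0$ is a crossing for $(\kappa,W)=(\kappa(\hat sy),0)$. We fix such an $\hat s$ and take $(\kappa,W)$ very close to this point in the residual set of Lemma \ref{clean}. Then there is a crossing $s_1$ close to $\hat s$. Put $s_0=s_1/4$, and choose $m$ with $m=0$ on $[s_1/2,\sigma]$, $0\le m'\le\theta_1$ and $m'(s_0)=\theta_1$. If $\hat s$ is small, and $W$ is small compared with $\hat s$, then (iii) holds.

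{\it The other links.} All estimates below are uniform for $\kappa\in D'$ and $\|W\|_\cU\le\sigma/100$, so they can be ensured by the initial choice of $j_1$. Let $q(s)=\langle(sy+W)^2\rangle$. Then $q'\ge\sigma/10$ on $[\sigma/4,\sigma]$. For $\nu=1,2$, we say that a high branch has type $\nu$ at a large level $\Lambda$ if
$$
k=(1+o(1))\Lambda^{1/2},\qquad p_\beta=(\nu+o(1))\Lambda^{3/10} .
$$
For such a branch, (\ref{asym}) and Cauchy's estimate give
\begin{equation}\label{slope}
\lambda_\beta'(s)=\frac{\Lambda^{2/5}}{4\nu^2}\bigl(q'(s)+o(1)\bigr),\qquad \sigma/4\le s\le\sigma .
\end{equation}
The branch $\beta_1$ has type $2$. Suppose that $\beta_n$ has been chosen, of type $2$ if $n$ is odd and of type $1$ if $n$ is even. Let $\nu$ be the other type. Put $\Lambda_n=-\lambda_{\beta_n}(s_-)$, and
$$
\tilde s=s_++\Lambda_n^{-1/20}\quad(n\mbox{ odd}),\qquad\tilde s=s_--\Lambda_n^{-1/20}\quad(n\mbox{ even}).
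$$
Choose $j$ so that $\Lambda_n-(j\kappa)^2=\nu^2\Lambda_n^{3/5}+O(\Lambda_n^{1/2})$. By (\ref{asym}), consecutive high branches of this sector differ by $O(\Lambda_n^{3/10})$. So one of them, which we call $\beta_{n+1}$, satisfies
$$
\lambda_{\beta_{n+1}}(\tilde s)=\lambda_{\beta_n}(\tilde s)+O(\Lambda_n^{3/10}),
$$
and it has type $\nu$. By (\ref{slope}), the slopes of the two branches differ by a quantity of order $\Lambda_n^{2/5}$. They therefore have a crossing $s_{n+1}=\tilde s+O(\Lambda_n^{-1/10})$, which lies outside $[s_-,s_+]$. The pair is regular by (\ref{reg}), so the crossing is clean.

The chain passes through $[s_-,s_+]$ from right to left on branches of type $1$, and from left to right on branches of type $2$. Integrating (\ref{slope}), we find
$$
\Lambda_{n+2}-\Lambda_n=\Bigl(\frac14-\frac1{16}+o(1)\Bigr)\bigl(q(s_+)-q(s_-)\bigr)\Lambda_n^{2/5} .
$$
Hence the induction never stops, the branches are distinct, and $\Lambda_n\to\infty$. This gives (ii). The points $s_n$ are distinct by (C2).
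\end{proof}

\section{Nonexistence of an inertial manifold}\label{s6}

For the shear flows (\ref{shear}) different sectors do not interact, and an invariant bundle may ignore the crossings. We now change the family near each crossing so that it cannot do so.

We say that $E(s)$ {\it contains} a branch if its complexification contains the corresponding eigenvector. We call $E(s)$ {\it symmetric} if it is invariant under translations in $x$. Its complexification is then the sum of its intersections with the sectors.

\begin{lemma}\label{bubble}
Let $s_*$ be one of the crossings of Proposition \ref{chain}, and let $\beta,\beta'$ be its two branches. Fix one side of $s_*$ and a finite set $\mathcal G$ of other high branches. Let $\delta>0$ be small and $Z=[s_*-\delta,s_*+\delta]$. Then the family (\ref{shear}) has arbitrarily $C^\infty$ small modifications, supported in the interior of $Z$ and consisting of steady solutions of (\ref{ns}), with the following property. If $E$ is an invariant bundle over $Z$ which is symmetric at both ends, then:
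\begin{itemize}
\item[(a)] if $E$ contains one of $\beta,\beta'$ at the end on the chosen side, it contains both of them at both ends;
\item[(b)] $E$ contains a branch of $\mathcal G$ at one end if and only if it contains it at the other.
\end{itemize}
\end{lemma}

\begin{proof}
By (C1), for small $\delta$ the eigenvalues $\lambda_\beta(s)$ and $\lambda_{\beta'}(s)$ form over $Z$ an isolated group of total multiplicity four. They coincide only at $s_*$. By (C2), each branch of $\mathcal G$ gives an isolated group of multiplicity two. These groups remain isolated under small modifications, so (b) follows from the counting principle.

At the chosen end, the part of $E$ in the group of four is zero, or one of the two eigenplanes, or their sum. By the counting principle, (a) will follow if we exclude a single plane. This assertion is symmetric in $\beta$ and $\beta'$, so we may assume that $\lambda_\beta>\lambda_{\beta'}$ on the chosen side.

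{\it Step 1. The modified family.} Let $k,k'$ be the two wavenumbers, and let
$$
\alpha(x)=2\re\bigl(\alpha_1e^{2ikx}+\alpha_2e^{2ik'x}+\alpha_3e^{i(k-k')x}+\alpha_4e^{i(k+k')x}\bigr),
$$
with complex coefficients to be chosen. The numbers $2k$, $2k'$, $|k-k'|$ and $k+k'$ are positive and distinct, since the pair is regular. We have $|\partial_yu_1^s|\le2\sigma$. By (\ref{coerc}) and the choice of $\sigma$, the operator $\cL(s_*)$ is invertible in all nonzero sectors. Hence the steady equations (\ref{ns}), linearized at $u^{s_*}$, have a smooth solution $v$ with
$$
v_1-\partial_yv_1=\alpha\quad\mbox{on }\Gamma_+,\qquad v_1+\partial_yv_1=0\quad\mbox{on }\Gamma_- .
$$

Let $\chi$ be smooth, supported in the interior of $Z$, and equal to $1$ near $s_*$. For small $\eta>0$ we solve the steady problem (\ref{ns}) with the Dirichlet data
$$
u_1=u_1^s+\eta\chi(s)\bigl(1+(s-s_*)v_1\bigr)\quad\mbox{on }\Gamma .
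$$
The linearized Dirichlet problem is coercive, by the Poincar\'e inequality and $\sigma<1$. The implicit function theorem and elliptic regularity give a solution $u^{s,\eta}$ which is smooth in $(x,y,s,\eta)$ and equals $u^s$ wherever $\eta\chi(s)=0$. At $s=s_*$ we have
$$
u^{s_*,\eta}=u^{s_*}+\eta e_1,\qquad\partial_su^{s,\eta}=ye_1+\eta v+O(\eta^2).
$$
By (\ref{robin}), at this point $a_+=-1+\eta\alpha+O(\eta^2)$ and $a_-=-1+O(\eta^2)$. Thus, to the first order, the modification adds $-\eta\partial_x$ to $\cL(s_*)$ and $\eta\alpha$ to $a_+$.

{\it Step 2. Reduction to a $4\times4$ matrix.} Let $d=\partial\lambda_\beta/\partial a_+$ and $d'=\partial\lambda_{\beta'}/\partial a_+$ at $s_*$. By (C3) these numbers are not zero, so the eigenvectors have nonzero traces on $\Gamma_+$. We identify the real eigenspace at $s_*$ with $\C^2\cong\R^4$, in such a way that the tangential trace of $(z,z')$ on $\Gamma_+$ is $\re(ze^{ikx}+z'e^{ik'x})$.

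The restriction of the linearized operator to the group of four is represented by a real matrix $M(s,\eta)$, smooth in both variables, with $M(s,0)=\operatorname{diag}(\lambda_\beta(s)\mathrm I_2,\lambda_{\beta'}(s)\mathrm I_2)$. The matrix $M(s_*,0)$ is scalar. Therefore $\partial_\eta M(s_*,0)$ is the compression of the first order perturbation to the eigenspace. To find its boundary part, we multiply the trace by $\alpha$, take the components with wavenumbers $k$ and $k'$, and multiply them by $d$ and $d'$. This gives
$$
\partial_\eta M(s_*,0)=\begin{pmatrix}A_1&dC\\ d'C^T&A_2\end{pmatrix},
$$
where
$$
A_1z=d\alpha_1\bar z-ikz,\qquad A_2z'=d'\alpha_2\bar z'-ik'z',\qquad Cz'=\alpha_3z'+\alpha_4\bar z' .
$$
The transpose refers to the scalar product of $\R^2$. Note that $C$ is an arbitrary real $2\times2$ matrix. Put $\rho=(\lambda_\beta(s)-\lambda_{\beta'}(s))/\eta$. For bounded $\rho$ we obtain
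\begin{equation}\label{model}
M(s,\eta)=\lambda_{\beta'}(s)\mathrm I_4+\eta N(\rho)+O(\eta^2),\qquad N(\rho)=\begin{pmatrix}\rho+A_1&dC\\ d'C^T&A_2\end{pmatrix}.
\end{equation}

{\it Step 3. Choice of $\alpha$.} Take $\mu_1,\mu_2>0$ such that $(\mu_1-ik)/d$ is not real. Choose $\alpha_1,\alpha_2$ with $|d\alpha_1|^2=\mu_1^2+k^2$ and $|d'\alpha_2|^2=\mu_2^2+k'^2$. Then $A_n$ has the eigenvalues $\pm\mu_n$, $n=1,2$. For $C=0$ and $\rho\ge\rho_*=\mu_1+\mu_2$, the eigenvalues of $N(\rho)$ are
$$
\rho+\mu_1\ >\ \rho-\mu_1\ \ge\ \mu_2\ >\ -\mu_2 .
$$
The eigenvectors do not depend on $\rho$. So for small $C$ and all $\rho\ge\rho_*$ the spectrum consists of three separated groups: the largest eigenvalue, the middle two, and the smallest.

The map
$$
S_1z=d^{-1}(A_1+\mu_1)z=\alpha_1\bar z+\frac{\mu_1-ik}d\,z
$$
has rank one and is not symmetric. Hence vectors $r_1$ and $\ell_1$ spanning $\ker S_1$ and $\ker S_1^T$ are not parallel. Let $r_2$ and $\ell_2$ span the kernels of $S_2=d'^{-1}(A_2-\mu_2)$ and of $S_2^T$. The left eigenvectors of $A_1$ for $-\mu_1$ and of $A_2$ for $\mu_2$ are the functionals $z\mapsto\ell_1\cdot d^{-1}z$ and $z'\mapsto\ell_2\cdot d'^{-1}z'$. We normalize them to take the value $1$ at $r_1$ and $r_2$, respectively.

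At $\rho=\rho_*$, the splitting of the double eigenvalue $\mu_2$ is given, to the first order in $C$, by the matrix
$$
\begin{pmatrix}0&\ell_1\cdot Cr_2\\ r_1\cdot C\ell_2&0\end{pmatrix}.
$$
Since $r_1$ and $\ell_1$ are not parallel, its two entries are independent linear functions of $C$. We choose $C$ so that their product is negative, and then multiply $C$ by a small number. {\it The middle two eigenvalues of $N(\rho_*)$ are then not real.} The function $\alpha$ is now fixed.

{\it Step 4. Conclusion.} Suppose that at the chosen end the part of $E$ in the group of four is a single plane. We move from this end towards $s_*$. On $Z$ we have $M(s,\eta)=M(s,0)+O(\eta)$. So there is a large $T$, independent of $\eta$, such that the upper two eigenvalues stay apart from the lower two as long as $\rho\ge T$. At $\rho=T$, therefore, $E$ carries either exactly the upper two or exactly the lower two. In both cases it carries exactly one of the middle two.

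By (\ref{model}), for small $\eta$ the middle group stays isolated for $\rho_*\le\rho\le T$. Hence at $\rho=\rho_*$ the real space $E$ has a one-dimensional invariant part in this group. This is impossible, because both eigenvalues of the group are nonreal there.
\end{proof}

We can now prove the main theorem of the paper.

\begin{theorem}\label{main}
Let $U_0$, $g_*$, $L_0$ and $\varepsilon$ be arbitrary positive numbers. There exist a period $L$ with $|L-L_0|<\varepsilon$, a steady real analytic force $f=f_1(y)e_1$ with $\max|f_1|<\varepsilon$, and a smooth friction law with
\begin{equation}\label{close}
\sup_{x,r}\Bigl|\int_0^rg_\pm(x,r')\,dr'-g_*|r|\Bigr|<\varepsilon,
\end{equation}
such that the global attractor of Problem \ref{pr} is not contained in any finite-dimensional locally invariant $C^1$ submanifold of $H$. In particular, the problem has an exponential attractor but no $C^1$ inertial manifold.
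\end{theorem}

\begin{proof}
Put $\kappa_0=2\pi/L_0$, take $D$ and $\sigma$ small, and apply Proposition \ref{chain}. We obtain $L=2\pi/\kappa$, the force $f=-W''e_1$, and a family (\ref{shear}) on $I=[s_0,\sigma]$ which satisfies (\ref{arc}). We modify this family twice.

{\it Modification near the crossings.} The points $s_n$ accumulate only at $s_\pm$, and they lie outside $[s_-,s_+]$. Hence each $s_n$ is isolated, and it lies strictly between $s_i$ and $s_{i+1}$ for only finitely many $i$. Let $\mathcal G_n$ consist of the branches $\beta_i$ with these indices $i$. They are high branches different from $\beta_{n-1}$ and $\beta_n$.

We apply Lemma \ref{bubble} at $s_n$, with the set $\mathcal G_n$ and the side facing $s_{n-1}$. The intervals $Z_n$ are taken pairwise disjoint, contained in $(s_0,\sigma)\setminus[s_-,s_+]$, disjoint from the support of $m$, and with lengths tending to zero. We make the $n$-th modification smaller than $2^{-n}\varepsilon_1$ in $C^{n+2}(\overline\Omega\times I)$. The resulting family is then of class $C^\infty$, and for small $\varepsilon_1$ it satisfies (\ref{arc}).

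{\it Modification away from the crossings.} Let $K$ be the complement in $I$ of the interiors of the $Z_n$, and let $O$ be the interior of $K$. Then $K=\overline O$, and over $K$ the flows are still shear flows. We replace $m$ by $m+\tilde m$, where $\tilde m$ belongs to the Fr\'echet space of smooth functions on $I$ vanishing on all $Z_n$. If $\tilde m$ is small in $C^1$, then (\ref{arc}) persists. Also, by Lemma \ref{wkb} and Proposition \ref{chain}(iii), the branches of the chain remain simple and continuous, and $\beta_0$ remains unstable at $s_0$.

Fix a rational $s\in O$, integers $j\ne j'$, and $R\in\mathbb N$. Consider those $\tilde m$ for which the sectors $j$ and $j'$ of $\cL(s)$ have a common eigenvalue with $|\lambda|\le R$. They form a relatively closed set. It has empty interior, because adding to $\tilde m$ a function equal to a constant $c$ near $s$ shifts the two spectra by $-ij\kappa c$ and $-ij'\kappa c$. By Baire's theorem we can fix a small $\tilde m$ such that, for all rational $s\in O$, distinct sectors have disjoint spectra.

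{\it The friction law.} We define $g_\pm$ by (\ref{law}). The two strips lie within a distance $O(\sigma)$ of $r=\mp U_0$, and $|g_\pm|\le2$ on them. We extend $g_\pm$ to a smooth friction law, bounded by $g_*+3$, which equals $g_*\sgn r$ outside $O(\sigma)$ neighbourhoods of $r=0$ and $r=\mp U_0$. For small $\sigma$ this gives (\ref{close}).

{\it The contradiction.} Suppose that a locally invariant manifold contains $\cA$, and let $E$ be the bundle of Lemma \ref{tangent}. For rational $s\in O$, every root subspace of $\cL(s)$ lies in a single sector, so $E(s)$ is symmetric. By continuity, $E(s)$ is symmetric for all $s\in K$.

Let $I_0$ be the closed interval between $s_0$ and $Z_1$. For $n\ge1$, let $I_n$ be the closed interval between $Z_n$ and $Z_{n+1}$. For $s\in I_n\cap K$, put $\iota_n(s)=1$ if $E(s)$ contains $\beta_n$, and $\iota_n(s)=0$ otherwise. Consider the projection onto the sector of $\beta_n$, followed by the Riesz projection of $\beta_n$ in this sector. It is continuous on $I_n\cap K$, and it preserves the complexification of the symmetric space $E(s)$. By the counting principle, $\iota_n$ is continuous on $I_n\cap K$.

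If $Z_i\subset I_n$, then $\beta_n\in\mathcal G_i$, and by Lemma \ref{bubble}(b) the function $\iota_n$ takes the same value at both ends of $Z_i$. So it extends to a continuous integer valued function on $I_n$. It is therefore constant.

The branch $\beta_0$ is unstable at $s_0$, so $\iota_0=1$ by Lemma \ref{tangent}. By Lemma \ref{bubble}(a), $\iota_{n-1}=1$ implies $\iota_n=1$. Thus $\iota_n=1$ for all $n$. Every $I_n$ with $n\ge1$ contains $s_-$, where both modifications vanish to infinite order. Hence all the numbers $\lambda_{\beta_n}(s_-)$, $n\geq1$, are eigenvalues of $\cL(s_-)$ on the finite-dimensional space $E(s_-)$. They tend to $-\infty$, and this contradiction proves the theorem.
\end{proof}

\section{Conclusions and some open problems}\label{s7}

We have shown that a smooth autonomous planar Navier--Stokes flow can have an exponential attractor and no $C^1$ inertial manifold. Consequently, no construction of such manifolds, whether by a spectral gap condition, by averaging, or by a smooth change of variables, can apply to all smooth wall friction laws. The obstruction is already present in steady flows with an arbitrarily small shear rate.

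The paper \cite{Luk} closes with a question about the time asymptotics of flows governed by hemivariational inequalities. The families (\ref{shear}) show that for such flows the dimension itself can be infinite, even if the potential is of class $C^1$.

\begin{proposition}
Let $f=0$ and $L,U_0>0$. There are continuous functions $g_\pm(r)$, with $rg_\pm(r)\ge0$ and $g_\pm(r)=g_*\sgn r$ for large $|r|$, such that the union of the bounded complete trajectories of Problem \ref{pr} contains discs of every finite dimension.
\end{proposition}

\begin{proof}
As in the proof of Proposition \ref{chain}, choose $\theta_n<1$ such that the sectors $1,\dots,n$ are all unstable for $U=0$ and $a_\pm=-1/(1\pm\theta_n)$. Choose $t_n\downarrow0$, with $t_1<U_0/4$, such that they remain unstable for all affine $U$ with $\max|U|\le2t_n$. Let $m$ be continuous on $[0,t_1]$ and smooth on $(0,t_1]$, with $m(0)=0$, $0\le m'<1$ and $m'(t_n)=\theta_n$.

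For $W=0$, formulas (\ref{shear}) and (\ref{law}) define continuous functions $g_\pm$, which we extend as required. They are smooth near the slip velocities of $u^{t_n}$. The unstable manifold in Proposition \ref{linprop} is constructed locally in a space of continuous functions, so $u^{t_n}$ has an unstable disc of dimension at least $2n$. Its points have bounded backward orbits. The Galerkin method and (\ref{diss}) provide bounded forward continuations.
\end{proof}

Several questions remain open. First, our proof uses the continuity of the tangent spaces, and it does not exclude an inertial manifold which is only Lipschitz. For this one would probably need trajectories on the attractor which approach each other faster than exponentially, as in \cite{EKZ,KZ2}.

Second, our friction law is nonmonotone and depends on $x$. It is close to Tresca's law only in the sense of (\ref{close}). We do not know whether a monotone or a spatially homogeneous law can have the same effect.

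Finally, Theorem \ref{main} does not settle the problem for the no-slip or the periodic boundary conditions. There the friction law is not available as a parameter, and a substitute for the arc of steady flows would have to be found.

\end{document}
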